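\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the precise large deviation principle\\
for the L\'evy-Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the L\'evy-Lorentz gas a particle travels with unit speed among
scatterers on the line that are separated by i.i.d.\ gaps. For gaps with
finite mean and a regularly varying tail, Zamparo found the exact
asymptotics of the annealed probability of a ballistic displacement. We
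give a short, self-contained proof of his theorem under the same
hypotheses. We condition on the position of the first long gap, compare
the particle pathwise with a point that bounces in this gap, and sum over
the position by dominated convergence. The same estimates give the
asymptotics of all annealed and quenched moments, and they improve the
known stretched exponential bound on the quenched fluctuations to a
Gaussian bound.
\end{abstract}

\section{Introduction}

A Lorentz gas consists of a point particle that moves through an array
of immobile obstacles. In 2000 Barkai, Fleurov, and Klafter \cite{BFK}
introduced the \textit{L\'evy-Lorentz gas}, a one-dimensional stochastic
version with heavy-tailed spacings between the obstacles. Its appeal is
that the long flights behind superdiffusion are produced by the medium.
The price is memory, since the particle crosses the same gaps many
times. The typical fluctuations of the model were identified by Bianchi,
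Cristadoro, Lenci, and Ligab\`o \cite{BCLL}, and the large fluctuations
by Zamparo \cite{Z}. The purpose of this paper is to obtain the results
of \cite{Z} by a much shorter route. We recall the model and its
literature here, and we state the theorems in Section \ref{sec:main}.

\subsection{The L\'evy-Lorentz gas model}

Let $\{\Delta_r\}_{r\in\mathbb{Z}}$ be i.i.d.\ positive random variables
under a law $\prob$. The environment $\omega$ is defined by
$\omega_0:=0$ and $\omega_r-\omega_{r-1}=\Delta_r$, and we call
$[\omega_{r-1},\omega_r]$ the \textit{edge} $r$. Let
$\{S_n\}_{n\ge0}$ be a simple symmetric random walk from $0$ under a law
$P$. The edge crossed in the $n$th jump and the $n$th collision time are
\[
R_n:=S_{n-1}\vee S_n,\qquad T_n:=\sum_{i=1}^n\Delta_{R_i}\qquad(T_0:=0).
\]
The position $X_t$ of the particle interpolates linearly the points
$(T_n,\omega_{S_n})$. It is almost surely defined for all $t\ge0$,
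because $T_n$ increases and dominates the unbounded sequence
$|\omega_{S_n}|$. The speed is one, so $|X_t|\le t$.

The \textit{annealed} law is $\PP:=\prob\times P$. The \textit{quenched}
process $X_t^\omega$ is the motion under $P$ in a fixed environment
$\omega$. The expectations associated with $\prob$, $P$, and $\PP$ are
$\Ex$, $E$, and $\EE$. The reflection
$(\Delta_r,S_n)\mapsto(\Delta_{1-r},-S_n)$ preserves $\prob$ and $P$ and
turns $X_t$ into $-X_t$, so it is enough to study positive
displacements. Throughout the paper
\[
\mu:=\Ex[\Delta_1]<+\infty,\qquad \bar\mu:=\Ex[\Delta_1\wedge1],\qquad
G(z):=\prob[\Delta_1>z].
\]
We denote by $Z$ a standard Gaussian variable, and by $\Pr$ the law of
$Z$ and of other auxiliary variables.

\subsection{Previous results}

It was shown in \cite{BCLL} that $T_n/n\to\mu$ almost surely and that
the typical fluctuations are Gaussian.

\begin{theorem}[Bianchi \textit{et al.}\ \cite{BCLL}]\label{th:clt}
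For $\prob$-a.e.\ $\omega$, the variable $X_t^\omega/\sqrt{\mu t}$
converges in distribution to $Z$ under $P$ as $t\uparrow+\infty$.
Consequently, so does $X_t/\sqrt{\mu t}$ under $\PP$.
\end{theorem}

As in \cite{Z}, this theorem will supply the Gaussian part of the
moments. It plays no role in our proofs of the large deviation results.

Fluctuations of order $t$ were treated in \cite{Z}, whose main theorem
is Theorem \ref{th:atail} below. The proof given there, the only one we
know of, looks at the edge that the particle occupies at time $t$. It
uses the precise large deviation principle for i.i.d.\ sums \cite{Ng} to
show that some edge is long, and a last-passage analysis to show that
this edge is the current one. It then sums over the number of collisions
and the number of crossings of that edge. These steps require the exact
laws of the maximum and of the edge local times of the walk, Stirling
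estimates, and a stretched exponential bound on the collision times. We
refer to \cite{Lenci} for a survey of these and related results.

\subsection{Transport properties and heuristics}

The growth exponents of the annealed moments were predicted by Burioni,
Caniparoli, and Vezzani \cite{BCV}. Vezzani, Barkai, and Burioni
\cite{VBB} derived the far tail of the displacement heuristically from
the \textit{principle of a single big jump}; see also \cite{BV}. In
their picture the length of a gap is drawn when the particle first
enters it. One gap turns out to be very long, and from then on its
endpoints act as reflecting walls. Our proof is a direct implementation
of their picture.

\section{Main results and discussion}\label{sec:main}

For the annealed results we assume that $G$ is regularly varying with
index $-\alpha\le-1$, that is $G(\beta t)/G(t)\to\beta^{-\alpha}$ as
$t\uparrow+\infty$ for every $\beta>0$. We need two standard
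consequences (see \cite{BGT}, Propositions 1.3.6 and 1.5.8), the second
one only for the moments:
\begin{gather}
t^{\alpha+\eta}G(t)\to+\infty\quad\text{for every }\eta>0,\label{rv1}\\
\int_0^tz^{q-1}G(z)\,dz\sim\frac{t^qG(t)}{q-\alpha}
\quad\text{for every }q>\alpha.\label{rv2}
\end{gather}
The symbol $\sim$ means that the ratio tends to $1$ as
$t\uparrow+\infty$.

\subsection{Annealed fluctuations and annealed moments}

For $x\in(0,1)$ put
\[
f_\alpha(x):=\sum_{0\le l<\frac{1-x}{2x}}
\bigg[\Big(\frac{2l+2}{1+x}\Big)^\alpha-\Big(\frac{2l}{1-x}\Big)^\alpha\bigg],
\qquad
F(x):=\frac1{\sqrt{2\pi\mu}}\int_x^1f_\alpha\Big(\frac x\xi\Big)
\frac{d\xi}{\xi^\alpha\sqrt{1-\xi}},
\]
where $l$ runs over integers, and put $F(1):=0$. Our main contribution
is a new proof of the following precise large deviation principle.

\begin{theorem}[Zamparo \cite{Z}]\label{th:atail}
Let $\mu<+\infty$ and let $G$ be regularly varying with index
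$-\alpha\le-1$. Then, for every $\delta\in(0,1]$,
\[
\lim_{t\uparrow+\infty}\ \sup_{x\in[\delta,1]}
\bigg|\frac{\PP[X_t>xt]}{\sqrt t\,G(t)}-F(x)\bigg|=0.
\]
\end{theorem}

The proof occupies Sections \ref{sec:prel} and \ref{sec:atail} and the
Appendix. Apart from (\ref{rv1}), it relies only on textbook
probability. We decompose according to the label $k$ of the first edge
on the right of the origin that is longer than $\epsilon t$, with
$\epsilon$ small but fixed. The time of the first entrance into this
edge is independent of its length. Afterwards the particle can complete
at most $1/\epsilon$ crossings by time $t$, so it makes a bounded number
of excursions away from the edge. The law of these excursions depends
neither on $k$ nor on $t$, and hence they are invisible on the scale
$t$. This gives an ordinary limit in distribution for each $k$ of order
$\sqrt t$, and it remains to sum over $k$. We never have to count the
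collisions up to time $t$, locate the current edge, or estimate the
probability of a second long edge.

The tail bound used in that proof also covers all scales between
$\sqrt t$ and $t$. In Section \ref{sec:amom} this leads to the moments,
with no need for the Rosenthal-type estimates of \cite{Z}. Set
\[
g_q:=\sqrt{\frac{(2\mu)^q}{\pi}}\,\Gamma\Big(\frac{q+1}2\Big),\qquad
d_q:=\sqrt{\frac2\mu}\,\frac{\Gamma(q-\alpha+1)}{\Gamma(q-\alpha+3/2)}
\int_0^1qx^{q-1}f_\alpha(x)\,dx
\]
for $q>0$ and $q>\alpha$, respectively. The number $g_q$ is the $q$th
moment of $\sqrt\mu\,|Z|$.

\begin{theorem}[Zamparo \cite{Z}]\label{th:amom}
Under the hypotheses of Theorem \ref{th:atail}, for every $q>0$,
\[
\EE\big[|X_t|^q\big]\sim
\begin{cases}
g_qt^{q/2}&\text{if $q<2\alpha-1$ or $q=\alpha=1$},\\
g_qt^{q/2}+d_qt^{q+1/2}G(t)&\text{if $q=2\alpha-1>1$},\\
d_qt^{q+1/2}G(t)&\text{if $q>2\alpha-1$}.
\end{cases}
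\]
\end{theorem}

\subsection{Quenched fluctuations and quenched moments}

Regular variation is not assumed here. The inequality that justifies
dominated convergence in the annealed problem holds in every fixed
environment, and it has the following by-product.

\begin{theorem}\label{th:qtail}
Let $\mu<+\infty$ and $\kappa:=\bar\mu^2/(128\mu^2)$. For
$\prob$-a.e.\ $\omega$ there is a finite constant $C_\omega$ such that
\[
P\big[|X_t^\omega|>z\big]\le C_\omega\,e^{-\kappa z^2/t}
\qquad\text{for all $t>0$ and $z>0$}.
\]
\end{theorem}

For $z=xt$, a decay of the form $e^{-\mathrm{const}\sqrt{xt}}$ was
proved in \cite{Z}. Exponential decay was obtained there only for gaps
bounded away from zero. Theorem \ref{th:qtail} contains both statements
and shows that the extra hypothesis can be dropped. The last main
result of \cite{Z} follows at once.

\begin{theorem}[Zamparo \cite{Z}]\label{th:qmom}
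Let $\mu<+\infty$. For $\prob$-a.e.\ $\omega$ one has
$E[|X_t^\omega|^q]\sim g_qt^{q/2}$ for all $q>0$.
\end{theorem}

\section{Preliminaries to the proofs}\label{sec:prel}

Let $\nu_k:=\inf\{n\ge0:S_n=k\}$. For $k\ge1$, the particle first enters
the edge $k$ at the time
\[
H_k:=T_{\nu_k-1}.
\]
This time is a function of the walk and of $\{\Delta_r\}_{r<k}$ only. It
increases with $k$ and is at least $\omega_{k-1}$. The number
$M_t:=\#\{k\ge1:H_k\le t\}$ of edges discovered on the right by time $t$
is therefore finite, and
\begin{equation}\label{basic}
\{M_t\ge k\}=\{H_k\le t\},\qquad X_t\le\omega_{M_t}.
\end{equation}
We need a limit law and a lower tail bound for $H_k$.

\subsection{Typical entrance times}

The next lemma is a weak form of the law of large numbers of
\cite{BCLL}. A second moment proof is included in the Appendix.

\begin{lemma}\label{lem:lln}
$T_n/n\to\mu$ in $\PP$-probability.
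\end{lemma}

\begin{lemma}\label{lem:limit}
Under $\PP$, $H_k/k^2$ converges in distribution to $\mu/Z^2$ as
$k\uparrow+\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Let $a,v>0$ and $n:=\lfloor ak^2\rfloor$. The reflection principle and
the central limit theorem give
$P[\nu_k\le n]=P[S_n\ge k]+P[S_n>k]\to\Pr[Z^{-2}\le a]$. As the
collision times increase,
\[
P[\nu_k\le n]-\PP[T_n>vk^2]\le\PP[H_k\le vk^2]
\le P[\nu_k\le n]+\PP[T_n\le vk^2].
\]
By Lemma \ref{lem:lln}, the correction on the left vanishes in the limit
if $a<v/\mu$, and the one on the right vanishes if $a>v/\mu$. Let $a$
tend to $v/\mu$ from either side.
\end{proof}

\subsection{Early entrances}

The following bound comes from a first-step recursion for Laplace
transforms of passage times, a familiar tool for one-dimensional walks
in random environment (see, e.g., \cite{CGZ}). We shall use the
inequalities $v/2\le1-e^{-v}\le v$ and $1/(1+v)\le e^{-v/2}$, valid for
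$v\in[0,1]$.

\begin{lemma}\label{lem:early}
For every environment $\omega$ and all $k\ge1$, $t>0$, and $s\in(0,1]$,
\[
P[H_k^\omega\le t]\le
\exp\bigg\{\frac{1+s^2t}2-\frac s4\sum_{r=1}^{k-1}(\Delta_r\wedge1)\bigg\}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:early}]
The sum $H_k=\sum_{i<\nu_k}\Delta_{R_i}$ can only decrease when edges are
shortened. We may thus suppose that $\Delta_r\le1$ for $r\ge1$ and that
$\Delta_r=0$ for $r\le0$.

For $r\ge1$ let $\tau_r:=H_r-T_{\nu_{r-1}}$ be the time from the first
arrival at the scatterer $r-1$ to the first departure from it to the
right. Under $P$ these times are independent by the strong Markov
property, $\tau_1=0$, and $H_k\ge\tau_1+\dots+\tau_k$. Write
\[
\psi_r:=E\big[e^{-s^2\tau_r/2}\big]=:\frac1{1+h_r},\qquad
a_r:=1-e^{-s^2\Delta_r}\in\big[s^2\Delta_r/2,\,s^2\big].
\]
From the scatterer $r$ the particle leaves to the right at once with
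probability $1/2$. Otherwise it crosses the edge $r$, waits for a copy
of $\tau_r$, crosses back, and starts afresh. Hence
$\psi_{r+1}=\frac12+\frac12(1-a_r)\psi_r\psi_{r+1}$, which reads
\[
h_{r+1}=1-\frac{1-a_r}{1+h_r},\qquad h_1=0.
\]
Since $1-(1-s^2)/(1+s)=s$, induction gives $0\le h_r\le s$ for all $r$.
Solving the recursion for $a_r$, we get
$a_r=h_{r+1}-h_r+h_rh_{r+1}\le h_{r+1}-h_r+sh_r$. Summation yields
\[
\frac{s^2}2\sum_{r=1}^{k-1}\Delta_r\le\sum_{r=1}^{k-1}a_r
\le s+s\sum_{r=1}^kh_r.
\]
The lemma follows by inserting this bound into Markov's inequality
\[
P[H_k\le t]\le e^{s^2t/2}\prod_{r=1}^k\psi_r
\le\exp\bigg\{\frac{s^2t}2-\frac12\sum_{r=1}^kh_r\bigg\}.\qedhere
\]
\end{proof}

Set $c:=\bar\mu/8\le1$, so that
$\Ex[e^{-s(\Delta_1\wedge1)/4}]\le1-cs\le e^{-cs}$. Averaging Lemma
\ref{lem:early} over the environment with $s=1/\sqrt t$ gives its
annealed form.

\begin{corollary}\label{cor:early}
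$\PP[H_k\le t]\le e^{2-ck/\sqrt t}$ for all $k\ge1$ and $t\ge1$.
\end{corollary}

\section{Annealed fluctuations: proof of Theorem \ref{th:atail}}
\label{sec:atail}

Fix $\delta\in(0,1]$ and set $\epsilon:=\delta/(4\alpha)$ once and for
all. Let
\[
K_t:=\inf\{k\ge1:\Delta_k>\epsilon t\}
\]
be the first long edge. For $x\in[\delta,1]$ we write
$\PP[X_t>xt]=\Theta_t(x)+\Psi_t(x)$ with
\[
\Theta_t(x):=\PP[X_t>xt,\,K_t>M_t],\qquad
\Psi_t(x):=\PP[X_t>xt,\,K_t\le M_t].
\]
Section \ref{sec:short} shows that $\Theta_t$ is negligible. Sections
\ref{sec:fold} and \ref{sec:psi} determine the limit of $\Psi_t$, and
Section \ref{sec:F} identifies this limit with $F$.

\subsection{The bound for $\Theta_t$}\label{sec:short}

Short edges are handled by the truncation method of Fuk and Nagaev
\cite{FN}.

\begin{lemma}\label{lem:short}
For each $p>0$ there is a constant $C_p$ such that, for all $t\ge1$ and
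$y>0$,
\[
\PP\big[X_t>2py,\ \Delta_k\le y\text{ for }1\le k\le M_t\big]
\le C_p\big(\sqrt t/y\big)^p.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:short}]
Write $y=\lambda^2\sqrt t$. Taking $C_p\ge1$, we may assume
$\lambda\ge1$. Put $n:=\lfloor\lambda\sqrt t\rfloor$ and
$\eta_k:=(\Delta_k/y)\wedge1$. By (\ref{basic}), the event in question
implies that $H_{n+1}\le t$ or that $\eta_1+\dots+\eta_n>2p$. The first
alternative has probability at most $e^{2-c\lambda}$ by Corollary
\ref{cor:early}. Convexity gives $\lambda^{\eta_k}\le1+\lambda\eta_k$,
so by Markov's inequality the second has probability at most
\[
\lambda^{-2p}\,\Ex[\lambda^{\eta_1}]^n
\le\lambda^{-2p}e^{n\lambda\mu/y}\le\lambda^{-2p}e^\mu.
\]
Both bounds are at most a constant times
$\lambda^{-2p}=(\sqrt t/y)^p$.
\end{proof}

Choose $p=2\alpha$ and $y=\epsilon t$, so that $2py=\delta t\le xt$. The
lemma and (\ref{rv1}) give
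\begin{equation}\label{theta}
\Theta_t(x)=O(t^{-\alpha})=o\big(\sqrt t\,G(t)\big).
\end{equation}

\subsection{The motion in the presence of a long edge}\label{sec:fold}

Write $s^+:=s\vee0$. For $s\in\mathbb{R}$ and $y>0$ let
\[
\Lambda(s,y):=\operatorname{dist}(s^+,2y\mathbb{Z}).
\]
This is the position at time $s$ of a point that rests at $0$ until time
$0$ and then bounces in $[0,y]$ with unit speed. The function $\Lambda$
is continuous, $1$-Lipschitz in $s$, and positively homogeneous of
degree one, and $\Lambda(s,y)\le s^+\wedge y$.

Fix $k\ge1$. By recurrence the walk crosses the edge $k$ infinitely
often, say at the jumps $\nu_k=n_1<n_2<\cdots$. The time spent on other
edges between the first and the $j$th crossing is the almost surely
finite variable
\[
D_{k,j}:=\sum_{n=n_1}^{n_j}\Delta_{R_n}\one_{\{R_n\ne k\}}.
\]
It is a function, the same for every $k$, of the shifted walk
$\{S_{\nu_k+n}-k\}_{n\ge0}$ and of $\{\Delta_{k+r}\}_{r\ne0}$. Thus
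\textit{$D_{k,j}$ does not involve $\Delta_k$, and its law under $\PP$
does not depend on $k$.} The following pathwise inequality is the key to
the proof.

\begin{lemma}\label{lem:fold}
If $j\Delta_k>t$, then
\[
\big|X_t^+-\Lambda(t-H_k,\Delta_k)\big|\le\omega_{k-1}+2D_{k,j}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:fold}]
If $t<H_k$, then $\Lambda(t-H_k,\Delta_k)=0$ and
$X_t^+\le\omega_{k-1}$. Suppose that $t\ge H_k$, and let $w$ be the time
spent on edges other than $k$ during $[H_k,t]$. Since
$T_{n_j}\ge j\Delta_k>t$, we have $w\le D_{k,j}$.

Follow the point of $[\omega_{k-1},\omega_k]$ that is nearest to the
particle. It stands still while the particle is on another edge. For the
rest of the time it traverses the interval with unit speed, alternately
to the right and to the left. At time $t$ it is therefore at
$\omega_{k-1}+\Lambda(t-H_k-w,\Delta_k)$. The particle is within
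distance $w$ of this point, because it has unit speed and has been off
the edge for a time at most $w$ since $H_k$. The Lipschitz property now
gives $|X_t-\Lambda(t-H_k,\Delta_k)|\le\omega_{k-1}+2w$. As
$\Lambda\ge0$, the same bound holds for $X_t^+$.
\end{proof}

\subsection{The limit for $\Psi_t$}\label{sec:psi}

Fix $x\in[\delta,1]$ and let
$\QQ_{t,k}:=\PP[\,\cdot\mid\Delta_k>\epsilon t]$. Summing over the value
of $K_t$ and writing the sum as an integral, we obtain the identity
\begin{equation}\label{integral}
\frac{\Psi_t(x)}{\sqrt t\,G(\epsilon t)}=\int_0^{+\infty}\pi_t(u)\,du,
\end{equation}
where
\[
\pi_t(u):=\QQ_{t,k}[X_t>xt,\,K_t=k,\,H_k\le t]
\qquad\text{with }k:=\lceil u\sqrt t\,\rceil.
\]
Since $H_k$ is independent of $\Delta_k$, Corollary \ref{cor:early}
provides for $t\ge1$ the integrable bound
\begin{equation}\label{dom}
\pi_t(u)\le\PP[H_k\le t]\le e^{2-cu}.
\end{equation}

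We now fix $u>0$ and an integer $j\ge1/\epsilon$, and we send $t$ to
infinity with $k=\lceil u\sqrt t\,\rceil$. Under $\QQ_{t,k}$ the triple
$(H_k,\omega_{k-1},D_{k,j})$ has its unconditioned law and is
independent of $\Delta_k$. So, under $\QQ_{t,k}$:
\begin{itemize}
\item[(a)] $H_k/t$ converges in distribution to $\mu u^2/Z^2$, by Lemma
\ref{lem:limit};
\item[(b)] $\Delta_k/t$ converges in distribution to a variable $Y$ with
$\Pr[Y>y]=(\epsilon/y)^\alpha$ for $y\ge\epsilon$, by the definition of
regular variation;
\item[(c)] $\omega_{k-1}/t$ and $D_{k,j}/t$ tend to zero in probability,
because $\Ex[\omega_{k-1}]\le\mu u\sqrt t$ and the law of $D_{k,j}$ is
fixed.
\end{itemize}
The convergences (a) and (b) hold jointly, with $Y$ independent of $Z$.
As $j\Delta_k>t$, Lemma \ref{lem:fold} and (c) show that
$X_t^+/t-\Lambda(1-H_k/t,\Delta_k/t)$ tends to zero in probability. By
continuity of $\Lambda$, the variable $X_t^+/t$ converges in
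distribution to
\[
W_u:=\Lambda\big(1-\mu u^2/Z^2,\,Y\big).
\]
This limit has no atom in $(0,+\infty)$. Indeed, the positive level sets
of $\Lambda(\cdot,y)$ are countable, and $1-\mu u^2/Z^2$ has a density
and is independent of $Y$. Hence $\QQ_{t,k}[X_t>xt]\to\Pr[W_u>x]$.

The other two constraints in $\pi_t(u)$ do not affect the limit. By (c),
the event $\{\omega_{k-1}\le\epsilon t<\Delta_k\}$ has
$\QQ_{t,k}$-probability tending to one. On this event $K_t=k$, and
$X_t>xt$ forces $H_k\le t$ by (\ref{basic}) since $x>\epsilon$. Thus
$\pi_t(u)\to\Pr[W_u>x]$. We apply dominated convergence to
(\ref{integral}), and we use (\ref{theta}) and
$G(\epsilon t)/G(t)\to\epsilon^{-\alpha}$, to conclude that
\begin{equation}\label{pointwise}
\lim_{t\uparrow+\infty}\frac{\PP[X_t>xt]}{\sqrt t\,G(t)}
=\epsilon^{-\alpha}\int_0^{+\infty}\Pr[W_u>x]\,du.
\end{equation}

The integrand is continuous in $x\in[\delta,1]$ and is at most
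$e^{2-cu}$ by (\ref{dom}), so the right-hand side is continuous in $x$.
The ratios on the left are non-increasing in $x$. Monotone functions
that converge pointwise to a continuous function on a compact interval
converge uniformly. Therefore (\ref{pointwise}) is uniform on
$[\delta,1]$.

\subsection{The function $F$}\label{sec:F}

It remains to evaluate the limit. Let $0<x<\xi$. We have
$\Lambda(\xi,y)>x$ if and only if $2ly+x<\xi<(2l+2)y-x$ for some integer
$l\ge0$, which is then unique. In terms of $y$, these conditions
describe the disjoint intervals
\[
\frac{\xi+x}{2l+2}<y<\frac{\xi-x}{2l},
\]
with right endpoint $+\infty$ when $l=0$. The $l$th interval is
non-empty exactly when $l<(\xi-x)/(2x)$. It follows that
\begin{equation}\label{falpha}
\int_0^{+\infty}\one_{\{\Lambda(\xi,y)>x\}}\,\frac{\alpha\,dy}{y^{\alpha+1}}
=\xi^{-\alpha}f_\alpha\Big(\frac x\xi\Big).
\end{equation}
Only values $y>x$ contribute to this integral. For $x\in[\delta,1]$ it
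thus equals $\epsilon^{-\alpha}\Pr[\Lambda(\xi,Y)>x]$, and this
probability vanishes if $\xi\le x$.

In (\ref{pointwise}) we condition on $Z$ and substitute
$u=|Z|\sqrt{(1-\xi)/\mu}$. Since $|Z|$ has mean $\sqrt{2/\pi}$, the
limit equals
\[
\sqrt{\frac2\pi}\int_x^1\xi^{-\alpha}f_\alpha\Big(\frac x\xi\Big)
\frac{d\xi}{2\sqrt{\mu(1-\xi)}}=F(x).
\]
Theorem \ref{th:atail} is proved.\qed

\section{Annealed moments: proof of Theorem \ref{th:amom}}
\label{sec:amom}

Fix $q>0$. Below, $C$ denotes constants that depend only on $q$ and on
the law of $\Delta_1$. Independence and Corollary \ref{cor:early} give,
for $t\ge1$ and $y>0$,
\[
\PP[\Delta_k>y\text{ for some }1\le k\le M_t]
\le G(y)\sum_{k\ge1}\PP[H_k\le t]\le C\sqrt t\,G(y).
\]
We add this to Lemma \ref{lem:short} with $p=q+1$ and $y=z/(2p)$. The
ratio $G(z/(2p))/G(z)$ is bounded by regular variation, so
\begin{equation}\label{global}
\PP[|X_t|>z]\le C\big(\sqrt t/z\big)^{q+1}+C\sqrt t\,G(z)
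\qquad\text{for all $t\ge1$ and $z>0$}.
\end{equation}

Put $A_t:=t^{q/2}$ and $B_t:=t^{q+1/2}G(t)$, and pick $L\ge1$ and
$\delta\in(0,1]$. For large $t$ we cut the integral
\[
\EE\big[|X_t|^q\big]=\int_0^tqz^{q-1}\PP[|X_t|>z]\,dz=I_1+I_2+I_3
\]
at $L\sqrt t$ and at $\delta t$. Theorem \ref{th:clt}, bound
(\ref{global}), and Theorem \ref{th:atail} give, in this order,
\begin{align}
I_1/A_t&\to g_q(L):=\int_0^Lqx^{q-1}\Pr\big[\sqrt\mu\,|Z|>x\big]\,dx,
\nonumber\\
0\le I_2&\le\frac{CA_t}L+C\sqrt t\int_{\sqrt t}^{\delta t}z^{q-1}G(z)\,dz,
\label{middle}\\
I_3/B_t&\to d_q(\delta):=2\int_\delta^1qx^{q-1}F(x)\,dx.\nonumber
\end{align}
Note that $g_q(L)\uparrow g_q$ as $L\uparrow+\infty$.

\subsection{The case $q<2\alpha-1$ or $q=\alpha=1$}

Take $\delta=1$, so that $I_3=0$, and let $\rho:=(q-1)^+/2$. Either
$\rho=0$ or $\rho<\alpha-1$. In both cases $z^\rho G(z)$ is integrable
at infinity, by $\mu<+\infty$ or by regular variation. For
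$\sqrt t\le z\le t$ we have $z^{q-1}\le t^{(q-1)/2}z^\rho$. The last
term of (\ref{middle}) is then at most
$CA_t\int_{\sqrt t}^{+\infty}z^\rho G(z)\,dz=o(A_t)$. Sending first $t$
and then $L$ to infinity, we find $\EE[|X_t|^q]/A_t\to g_q$.

\subsection{The case $q=2\alpha-1>1$ or $q>2\alpha-1$}

Now $q>\alpha$. Formula (\ref{falpha}) with $\xi=1$ shows that
$0<f_\alpha(x)\le x^{-\alpha}$, whence $0<d_q<+\infty$. Exchanging the
integrals, rescaling $x$ by $\xi$, and evaluating a beta integral, we
get
\[
\lim_{\delta\downarrow0}d_q(\delta)
=\sqrt{\frac2{\pi\mu}}\int_0^1\frac{\xi^{q-\alpha}\,d\xi}{\sqrt{1-\xi}}
\int_0^1qx^{q-1}f_\alpha(x)\,dx=d_q.
\]
By (\ref{rv2}), the last term of (\ref{middle}) is at most
$C\delta^{q-\alpha}B_t$ for large $t$. Therefore
\[
\limsup_{t\uparrow+\infty}
\frac{\big|\EE[|X_t|^q]-g_qA_t-d_qB_t\big|}{A_t+B_t}
\le g_q-g_q(L)+d_q-d_q(\delta)+\frac CL+C\delta^{q-\alpha}.
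\]
The right-hand side vanishes as $L\uparrow+\infty$ and
$\delta\downarrow0$, so $\EE[|X_t|^q]\sim g_qA_t+d_qB_t$. If
$q>2\alpha-1$, then $A_t=o(B_t)$ by (\ref{rv1}).\qed

\section{Quenched fluctuations: proof of Theorem \ref{th:qtail}}

Set $\gamma:=\bar\mu/(2\mu)\le1/2$. By the strong law of large numbers,
for $\prob$-a.e.\ $\omega$ there is a finite $b\ge0$ such that
$\sum_{r=1}^{k-1}(\Delta_r\wedge1)\ge\gamma\omega_k-b$ for all $k\ge1$.
Since $|X_t^\omega|\le t$, we may assume $z\le t$. Let $k$ be the
smallest integer with $\omega_k>z$. Then (\ref{basic}) and Lemma
\ref{lem:early} with $s=\gamma z/(4t)$ give
\[
P[X_t^\omega>z]\le P[H_k^\omega\le t]
\le\exp\Big\{\frac{1+s^2t}2-\frac s4(\gamma z-b)\Big\}
\le\exp\Big\{\frac12+\frac b4-\frac{\gamma^2z^2}{32\,t}\Big\},
\]
and $\gamma^2/32=\kappa$. The same argument in the reflected environment
bounds $P[X_t^\omega<-z]$.\qed

\section{Quenched moments: proof of Theorem \ref{th:qmom}}

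Take an environment for which Theorems \ref{th:clt} and \ref{th:qtail}
both hold. Then $P[|X_t^\omega|/\sqrt t>x]\le C_\omega e^{-\kappa x^2}$
for all positive $t$ and $x$. For every $q>0$ the family
$\{|X_t^\omega/\sqrt t|^q\}_{t>0}$ is thus uniformly integrable, and
convergence in distribution gives
$E[|X_t^\omega|^q]/t^{q/2}\to g_q$.\qed

\appendix
\section{Proof of Lemma \ref{lem:lln}}

Fix $b>0$ and put $\mu_b:=\Ex[\Delta_1\wedge b]$. Given the walk, each
variable $\Delta_{R_i}\wedge b$ has mean $\mu_b$. Two of them are
independent unless $R_i=R_j$, which requires $|S_i-S_j|\le1$. Hence
\[
\EE\bigg[\Big(\frac1n\sum_{i=1}^n(\Delta_{R_i}\wedge b)-\mu_b\Big)^2\bigg]
\le\frac{b^2}{n^2}\sum_{i,j=1}^nP[R_i=R_j]
\le\frac{2b^2}n\sum_{m=0}^{n-1}P\big[|S_m|\le1\big].
\]
This tends to zero because $P[|S_m|\le1]\to0$. Removing the truncation
changes each summand by $\mu-\mu_b$ in $L^1$, so
$\limsup_n\EE[|T_n/n-\mu|]\le2(\mu-\mu_b)$. Let
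$b\uparrow+\infty$.\qed

\end{document}
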